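\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{ithm}{Theorem}
\newtheorem{iprop}[ithm]{Proposition}
\newtheorem{idefn}[ithm]{Definition}
\newtheorem{constr}[ithm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PZ}{\mathcal{P}_Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the topological invariance of\\ Liouville thickenings of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

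\begin{document}
\maketitle

\begin{abstract}
Bowden and Massoni proved that the Liouville structure on $[-1,1]\times M$ determined by a hypertaut $C^1$-foliation of a closed $3$-manifold $M$ is invariant under topological conjugacy. We give a short proof of their theorem. The main new point is a direct argument for the uniqueness of contact approximations. We join two contact forms by a straight segment, pull the segment back by a map whose Jacobian vanishes outside a prescribed open set, and correct the result by solving two linear transport equations. The conjugacy is smoothed by harmonic replacement along the leaves and by convolution across them. No triangulations, convex surfaces or tightness results are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

A cooriented foliation of a closed oriented $3$-manifold, other than the foliation of $S^1\times S^2$ by spheres, is a $C^0$-limit of positive contact structures and also of negative ones. This is due to Eliashberg and Thurston~\cite{ET} in class $C^2$, and to Bowden~\cite{Bow} and Kazez--Roberts~\cite{KR} in lower regularity. If an exact $2$-form is positive on the leaves, then a positive and a negative approximation together bound a Liouville structure on $[-1,1]\times M$.

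Bowden and Massoni~\cite{BM} showed that this Liouville structure depends only on the topological conjugacy class of the foliation. They deduced that the Liouville structure attached by Mitsumatsu~\cite{Mit} to an oriented Anosov flow is an invariant of oriented orbit equivalence. See~\cite{Mas} for a survey of the area.

Their proof, which is the only one we know of, rests on a refinement of Vogel's uniqueness theorem~\cite{Vog}, itself a descendant of Colin's stability theorem~\cite{Col}. In this paper we prove the same result without using those theorems or the cell-by-cell constructions behind them.

\begin{center}
\emph{\textbf{Standing assumptions.} The $3$-manifold $M$ is smooth, closed, connected and oriented. Plane fields are cooriented, hence oriented. Foliations are given by $C^1$ atlases, so their tangent planes are merely continuous. Contact structures are smooth, and paths of smooth objects are continuous in the $C^\infty$ topology.}
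\end{center}

\subsection{Liouville thickenings of foliations}

\begin{idefn}
A foliation $\F$ of $M$ is \textbf{hypertaut} if $d\beta|_{T\F}>0$ for some smooth $1$-form $\beta$.
\end{idefn}

Let $V$ be a compact oriented $4$-manifold. A \textbf{pre-Liouville structure} on $V$ consists of a $1$-form $\lambda$ with $d\lambda\wedge d\lambda>0$ and a positive contact structure $\xi$ on $\partial V$ with $d\lambda|_\xi>0$. It is a \textbf{Liouville structure} if $\lambda|_{\partial V}$ is a contact form for $\xi$, and in that case we omit $\xi$ from the notation. The following is the construction of~\cite{BM}.

\begin{constr}\label{constr}
Let $\F$ be hypertaut and let $d\beta|_{T\F}>0$. Choose a positive contact structure $\xi_+$ and a negative one $\xi_-$, so close to $T\F$ that $d\beta|_{\xi_\pm}>0$. Choose a smooth $1$-form $\widetilde\alpha$ with $\widetilde\alpha\wedge d\beta>0$, for instance a smoothing of a defining form of $\F$. On $V=[-1,1]_t\times M$ put
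\begin{equation}\label{eq:pre}
\lambda=\beta+\epsilon t\widetilde\alpha .
\end{equation}
Equip $\{1\}\times M$ with $\xi_+$, and $\{-1\}\times M$ with $\xi_-$ with its coorientation reversed. Since
$d\lambda\wedge d\lambda=2\epsilon\,dt\wedge\widetilde\alpha\wedge(d\beta+\epsilon t\,d\widetilde\alpha)$,
this is a pre-Liouville structure for small $\epsilon>0$. Deform it through pre-Liouville structures to a Liouville structure. The result is a \textbf{Liouville thickening} of $\F$.
\end{constr}

\begin{mainthm}[Bowden--Massoni]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\F$ is a hypertaut $C^1$-foliation, then $T\F$ has a $C^0$-neighborhood $\V$ such that all Liouville thickenings built from contact structures $\xi_\pm\in\V$ are homotopic as Liouville structures. We write $\lambda_\F$ for any of them.
\item Let $h:(M,\F_0)\to(M,\F_1)$ be a homeomorphism between hypertaut $C^1$-foliations which preserves their coorientations and the orientation of $M$. Then $h$ is isotopic to a smooth diffeomorphism $\widetilde h$ for which $(\id\times\widetilde h)_*\lambda_{\F_0}$ is Liouville homotopic to $\lambda_{\F_1}$.
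\end{enumerate}
\end{mainthm}

The condition on the orientation of $M$ is implicit in~\cite{BM}. It is forced by the conclusion, because homotopic Liouville forms induce the same orientation of $V$.

We keep the division into three independent statements made in~\cite{BM}, and give a new proof of each.

\subsubsection{Smoothing the conjugacy}

\begin{ithm}\label{thm:smooth}
Let $h:(M,\F_0)\to(M,\F_1)$ be a homeomorphism between $C^1$-foliations which preserves their coorientations. There are smooth diffeomorphisms $\widetilde h$, isotopic to $h$, with $\widetilde h$ arbitrarily $C^0$-close to $h$ and $\widetilde h_*T\F_0$ arbitrarily $C^0$-close to $T\F_1$.
\end{ithm}

The proof in~\cite{BM} is an induction over the skeleta of a triangulation in general position, and uses relative smoothing lemmas for families of embedded disks. We instead write $h$ as a composition of two maps, one irregular only along the leaves and the other only across them. The second is smoothed by convolution. For the first we use harmonic replacement, a method taken from the work of Iwaniec, Kovalev and Onninen on planar homeomorphisms~\cite{IKO}. Harmonic extensions are canonical, so they can be made in all the plaques of a chart at once.

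\subsubsection{Uniqueness of contact approximations}

For a smooth nonsingular vector field $Z$, let $\PZ$ be the space of continuous plane fields positively transverse to $Z$, with the $C^0$ topology.

\begin{ithm}\label{thm:uniq}
Let $\F$ be a hypertaut $C^1$-foliation with $T\F\in\PZ$. There is an open neighborhood $\V\subset\PZ$ of $T\F$ such that any two contact structures of the same sign in $\V$ are joined by a path of contact structures in $\PZ$.
\end{ithm}

This is where the main saving lies. The proof in~\cite{BM}, which follows~\cite{Vog}, needs adapted polyhedral decompositions, systems of ribbons, contact approximations in a normal form, and uniqueness theorems for contact structures on polyhedra and on solid tori. Ours starts from the straight segment between two contact forms. Near curves with contracting holonomy we choose an open set $W$ which meets every leaf, and we take three steps.
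\begin{enumerate}
\item We pull back by a map $M\to M$ whose Jacobian is nonnegative and vanishes outside $W$. This makes \emph{every} plane field near $T\F$ integrable outside $W$.
\item A small perturbation makes the path contact outside $W$, at the cost of an error in $W$.
\item A large perturbation makes the path contact in $W$. Its cost is spread along orbits that spiral forever, and becomes arbitrarily small.
\end{enumerate}
The first step is in the spirit of Gromov's compression of open manifolds~\cite{Gro}; we have not seen it used for this problem. The second is the propagation of contactness of Eliashberg and Thurston~\cite[\S2.8]{ET}. The third combines their perturbation near a curve with holonomy~\cite[\S2.6]{ET} with Denjoy's classical distortion estimate. It plays the role of Vogel's semi-infinite ribbons.

\subsubsection{From pre-Liouville to Liouville structures}

\begin{iprop}\label{prop:fill}
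Each path component of the space of pre-Liouville structures on $V$ contains exactly one homotopy class of Liouville structures.
\end{iprop}

The idea, which is Eliashberg's~\cite{Eli}, is to add a large multiple of a contact form near the boundary. With a suitable cutoff this works in any collar, and no normal form is required.

\medskip

Apart from the existence of contact approximations, which is part of Construction~\ref{constr}, we quote textbook facts about harmonic functions (Section~\ref{sec:harm}) and a $C^1$ version of Sacksteder's theorem (Section~\ref{sec:traps}). A result of the latter kind is also an input of~\cite{BM}. We use no result proved in~\cite{BM}. We do not treat the smoothing of bifoliated homeomorphisms carried out there, which Theorem~\ref{thm:main} does not need.

\section{Smoothing foliated homeomorphisms}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:smooth}. Foliation charts are written $(x,z)\in\R^2\times\R$, with plaques $\{z=\mathrm{const}\}$ and with $z$ increasing along the coorientation. Their images are open boxes.

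\subsection{Separating the two directions}\label{sec:factor}

Fix a smooth vector field $Z$ positively transverse to $\F_1$. Near a point of the target, choose smooth coordinates $(x,t)\in\R^2\times\R$ with $Z=\partial_t$. Put $z=z_0\circ h^{-1}$, where $z_0$ is the transverse coordinate of a chart of $\F_0$. If $z_1$ is a transverse coordinate for $\F_1$, then $(x,z_1)$ is a $C^1$ chart, and $z$ is a continuous strictly increasing function of $z_1$. So $(x,z)$ is a topological chart. We shrink its domain to be relatively compact in the flow box.

Two such charts differ locally by a map $(x,z)\mapsto(x'(x),z'(z))$, where $x'$ is a smooth diffeomorphism and $z'$ is a $C^1$ diffeomorphism. They therefore define a foliated $C^1$ manifold $M'$, with the same underlying space and the same leaves as $(M,\F_1)$. We factor $h$ as
\[
M\xrightarrow{\ g\ }M'\xrightarrow{\ k\ }M,
\]
where $g=h$ and $k=\id$ as maps of sets. In our charts,
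\[
g(x,z)=(u(x,z),z),\qquad k(x,z)=(x,v(x,z)),
\]
where $u$ is continuous and
\begin{equation}\label{eq:v}
v\text{ and }\partial_xv\text{ are continuous, and $v$ is strictly increasing in $z$.}
\end{equation}
The plaques of $\F_1$ are the graphs $t=v(\cdot,z)$.

We smooth each factor by an induction over a finite open cover $O_1,\dots,O_n$ of $M'$. We use the compact sets $C_j=M'\setminus\bigcup_{i>j}O_i$, which satisfy
\begin{equation}\label{eq:induct}
C_0=\varnothing,\qquad C_j\subset C_{j-1}\cup O_j,\qquad C_n=M'.
\end{equation}

\subsection{Smoothing across the leaves}

\begin{prop}\label{prop:k}
The map $k$ is isotopic to a $C^1$ diffeomorphism of the local form $(x,\widetilde v(x,z))$, where $\widetilde v$ and $\partial_x\widetilde v$ are arbitrarily $C^0$-close to $v$ and $\partial_xv$.
\end{prop}

\begin{proof}
Call a point \emph{good} if $v$ is $C^1$ with $\partial_zv>0$ near it. A change of flow box adds a smooth function of $x$ to $v$. Hence goodness, property~\eqref{eq:v} and the closeness in the statement do not depend on the charts.

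In one chart, take smooth compactly supported cutoffs $\chi(x)$ and $\kappa(z)$ with values in $[0,1]$. Let $\rho\geq0$ be a mollifier supported in $[-1,1]$, and put
\[
Sv(x,z)=\int v\big(x,z+\epsilon s\kappa(z)\big)\rho(s)\,ds,\qquad \widetilde v=(1-\chi)v+\chi\,Sv .
\]
Then $\widetilde v=v$ outside the support of $\chi\kappa$. For small $\epsilon$ the maps $z\mapsto z+\epsilon s\kappa(z)$ have positive derivative, so $\widetilde v$ satisfies~\eqref{eq:v}. Thus $\widetilde v$ defines a homeomorphism, isotopic to $k$ by linear interpolation. As $\epsilon\to0$, we have $\widetilde v\to v$ uniformly, and also
\[
\partial_x\widetilde v-\partial_xv=(Sv-v)\,\partial_x\chi+\chi\,(S\partial_xv-\partial_xv)\longrightarrow0 .
\]

On the interior $O$ of $\{\chi=\kappa=1\}$, the function $\widetilde v$ is the convolution of $v$ in the variable $z$. It is $C^1$ there, and $\partial_z\widetilde v>0$ because $v$ is strictly increasing. So the points of $O$ have become good. Differentiation under the integral shows that a given compact set of good points stays good if $\epsilon$ is small. Cover $M'$ by finitely many sets $O$ and use~\eqref{eq:induct}.
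\end{proof}

\subsection{Regular points and mollification}

Call a homeomorphism $g:M\to M'$ \textbf{level} if it has the form $(u(x,z),z)$ in suitable foliation charts near each point. Two level maps are \emph{close} if their values at every point are joined by a leafwise path of small diameter. The next notion is modeled on the hypothesis of Clarke's inverse function theorem~\cite{Cla}.

\begin{defn}
A level map is \textbf{regular} at $p$ if there is a compact convex set $\K$ of invertible $2\times2$ matrices such that
\begin{equation}\label{eq:reg}
u(x,z)-u(x',z)\in\K\cdot(x-x')
\end{equation}
for all $(x,z)$ and $(x',z)$ near $p$.
\end{defn}

The regular points form an open set. A small closed neighborhood of $\K$ is again a compact convex set of invertible matrices. It follows that regularity is independent of the charts, since a $C^1$ change of charts multiplies $\K$ on both sides by nearly constant invertible matrices. Note also that~\eqref{eq:reg} holds on a disk on which $u(\cdot,z)$ is Lipschitz with $\partial_xu\in\K$ almost everywhere.

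\begin{lem}[Mollification]\label{lem:moll}
Let $g=(u,z)$ in a pair of charts, and let $E$ be a compact set of regular points in the domain of $u$. There is a level map $\widetilde g=(\widetilde u,z)$, isotopic and arbitrarily close to $g$, such that $\widetilde u$ is $C^\infty$ near $E$. It is regular wherever $g$ is, and $C^1$ on every open set where $g$ is.
\end{lem}

\begin{proof}
Take a smooth cutoff $0\leq\chi\leq1$, equal to $1$ near $E$ and compactly supported in the regular part of the domain of $u$. Let $u_\epsilon$ be the mollification of $u$ in all three variables, and put $\widetilde u=(1-\chi)u+\chi u_\epsilon$. The claims about smoothness and closeness are clear.

Cover $\supp\chi$ by finitely many open sets, each relatively compact in an open set where~\eqref{eq:reg} holds. On each of them $u_\epsilon$ satisfies~\eqref{eq:reg} for small $\epsilon$, because $\K$ is convex. Omitting $z$, we have
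\begin{align*}
\widetilde u(x)-\widetilde u(x')={}&(1-\chi(x))\big(u(x)-u(x')\big)+\chi(x)\big(u_\epsilon(x)-u_\epsilon(x')\big)\\
&+\big(\chi(x)-\chi(x')\big)(u_\epsilon-u)(x').
\end{align*}
The first line lies in $\K\cdot(x-x')$, and the second is $o(1)|x-x'|$ as $\epsilon\to0$. So $\widetilde u$ satisfies~\eqref{eq:reg} with a slightly larger $\K$. In particular $\widetilde g$ is regular and injective on each of these fixed open sets.

Suppose that $\widetilde g(p)=\widetilde g(p')$ with $p\neq p'$. One of the two points lies in $\supp\chi$. Since $\widetilde g\to g$ uniformly and $g^{-1}$ is uniformly continuous, for small $\epsilon$ both lie in one of our open sets, which is impossible. So $\widetilde g$ is injective, and it is a homeomorphism by invariance of domain. Finally $g^{-1}\widetilde g$ is supported in a closed box, so it is isotopic to the identity by Alexander's trick.
\end{proof}

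\subsection{Smoothing along the leaves}\label{sec:harm}

We use the following classical facts.
\begin{itemize}
\item[(H1)] (Rad\'o--Kneser--Choquet and Lewy~\cite[pp.~20, 29]{Dur}, combined with a Riemann map.) Let $\Omega\subset\R^2$ be a Jordan domain and $D$ a round disk. The harmonic extension of a homeomorphism $\partial\Omega\to\partial D$ is a homeomorphism $\overline\Omega\to\overline D$, and a diffeomorphism in the interior.
\item[(H2)] (Rad\'o~\cite[Theorem 2.11]{Pom}.) If parametrized Jordan curves converge uniformly to a Jordan curve, then the Riemann maps onto their interiors, normalized at a common point, converge uniformly on the closed disk.
\item[(H3)] (Schauder and Hopf~\cite[\S\S3.2, 6.2, 6.4]{GT}.) A harmonic function is smooth up to a smooth boundary arc on which it has smooth boundary values. Its $C^2$ norm near a point of the arc is bounded in terms of its sup norm and $C^3$ bounds for the arc and the boundary values. If it is nonconstant and attains its maximum at that point, then its outer normal derivative there is positive.
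\end{itemize}
Write $R(g)\subset M'$ for the image under $g$ of its set of regular points.

\begin{lem}[Harmonic replacement]\label{lem:harm}
Let $g=(u,z)$ in a pair of charts. Let $B$ be an open round ball whose closure lies in the target chart and in the image of the source chart. Let $C\subset R(g)\cup B$ be compact. Then $g$ is isotopic to a level map $\widetilde g$ with $C\subset R(\widetilde g)$. It is obtained from a level map arbitrarily close to $g$ by composing with a homeomorphism which is supported in $\overline B$ and preserves $z$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:moll} to a compact neighborhood of $g^{-1}(C\cap\partial B)$. We may then assume that $u$ is smooth near $g^{-1}(C\cap\partial B)$, while still $C\setminus B\subset R(g)$.

After a translation, $B=\{|x|<r(z),\ |z|<\delta\}$ with $r(z)=\sqrt{\delta^2-z^2}$. For $|z|<\delta$, the set $\Omega_z=\{x:|u(x,z)|<r(z)\}$ is a Jordan domain. On $\Omega_z$ let $\widetilde u(\cdot,z)$ be the harmonic extension of the boundary values of $u(\cdot,z)$. Put $\widetilde u=u$ elsewhere.

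By (H2) and the Poisson formula, $\widetilde u$ is jointly continuous for $|z|<\delta$. It is also continuous over the two poles of $B$, because $|\widetilde u|\leq r(z)$ on $\Omega_z$. By (H1), $\widetilde g=(\widetilde u,z)$ is a level homeomorphism. The map $\widetilde gg^{-1}$ is supported in $\overline B$, so $\widetilde g$ is isotopic to $g$ by Alexander's trick.

On $g^{-1}(B)$, the matrix $\partial_x\widetilde u$ is invertible by (H1). It is jointly continuous, since uniform convergence of harmonic functions implies local convergence of their derivatives. So $B\subset R(\widetilde g)$. Nothing has changed over the complement of $\overline B$. It remains to check regularity at a point $p=(x_0,z_0)$ of $g^{-1}(C\cap\partial B)$. Near $p$ the map $u$ is smooth, and $A=\partial_xu(p)$ is invertible by~\eqref{eq:reg}.

\emph{Case 1: $g(p)$ is not a pole.} Near $p$, the arcs $\partial\Omega_z$ and the boundary values form a smooth family. By (H3), the maps $\widetilde u(\cdot,z)|_{\overline\Omega_z}$ are uniformly bounded in $C^2$ near $x_0$. As $\widetilde u$ is continuous, the Arzel\`a--Ascoli theorem shows that $\partial_x\widetilde u$ has a limit $A'$ at $p$ from inside $g^{-1}(B)$.

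Let $\tau$ and $n$ be the unit tangent and the outer normal of $\partial\Omega_{z_0}$ at $x_0$, and put $\ell=\langle u(p),\cdot\,\rangle$. Then $A'\tau=A\tau$ is a nonzero vector in $\ker\ell$, and $\ell(An)>0$. The harmonic function $\ell\circ\widetilde u(\cdot,z_0)$ attains its maximum at $x_0$, so $\ell(A'n)>0$ by (H3). Hence every matrix on the segment $[A,A']$ is invertible. Condition~\eqref{eq:reg} holds near $p$ with $\K$ a small neighborhood of this segment.

\emph{Case 2: $g(p)$ is a pole.} Now $u(p)=0$, and the domains $\Omega_z$ have smooth boundary and shrink to $x_0$ as $z\to z_0$. Let $\Delta$ be the Laplacian in $x$. Near $p$, the function $\Delta u$ is bounded, and
\[
\Delta|u|^2=2|\partial_xu|^2+2\langle u,\Delta u\rangle
\]
has a positive lower bound. The maximum principle, applied to each component, gives
\[
|\widetilde u-u|\leq c\,\big(r(z)^2-|u|^2\big)\quad\text{on }\Omega_z,
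\]
with $c$ independent of $z$. Both sides vanish on $\partial\Omega_z$, so $|\partial_x\widetilde u-\partial_xu|=O(r(z))$ there. The entries of $\partial_x\widetilde u$ are harmonic, so $\partial_x\widetilde u\to A$ uniformly on $\Omega_z$ as $z\to z_0$. Thus~\eqref{eq:reg} holds near $p$ with $\K$ a small ball around $A$.
\end{proof}

\begin{prop}\label{prop:g}
Every level map $g$ is isotopic to an arbitrarily close level $C^1$ diffeomorphism.
\end{prop}

\begin{proof}
Choose pairs of charts $U_i\subset M$ and $U_i'\Subset g(U_i)$, for $1\leq i\leq m$, in which $g=(u,z)$, together with compact sets $D_i\subset U'_i$ covering $M'$. Every level map close to $g$ has the same form in these charts.

In $U_i'$, take the open balls of radius $\delta$ which are centered on $\delta\mathbb Z^3$ and meet $D_i$. They cover $D_i$. Sorting the centers modulo $3\delta$ divides them into $27$ families, each consisting of balls at mutual distance at least $\delta$. List the balls of all $27m$ families, one family after another, and apply Lemma~\ref{lem:harm} to each in turn, with the sets $C_j$ of~\eqref{eq:induct}.

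If the preliminary perturbations are small enough, the image of a given point is moved by at most one harmonic replacement in each family. So the total displacement is $O(\delta)$. For small $\delta$ the charts therefore remain valid throughout, and we end with a level map close to $g$ which is regular everywhere. Finitely many applications of Lemma~\ref{lem:moll} make it $C^1$. Its differential is invertible by~\eqref{eq:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Compose the maps given by Propositions~\ref{prop:g} and~\ref{prop:k}. The result is a $C^1$ diffeomorphism of $M$, isotopic and close to $h$. It sends the leaves of $\F_0$ locally to the graphs of $\widetilde v(\cdot,z)$, which are $C^1$-close to the plaques of $\F_1$. Take for $\widetilde h$ a smooth diffeomorphism sufficiently $C^1$-close to it.
\end{proof}

\section{Uniqueness of contact approximations}\label{sec:uniq}

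In this section we prove Theorem~\ref{thm:uniq}. Fix $\F$ and $Z$ as in its statement, and a Riemannian metric on $M$. We identify $\PZ$ with the affine space of continuous $1$-forms $\alpha$ with $\alpha(Z)=1$, and let $\nu\in\PZ$ be the form defining $\F$. For $\U\subset\PZ$, we say that a $1$-form \emph{lies in $\U$} if it is positive on $Z$ and its kernel belongs to $\U$. From now on $x$, $y$ and $z$ are real coordinates, and $S^1=\R/\mathbb Z$.

\subsection{Neighborhoods of contracting curves}\label{sec:traps}

\begin{thm*}[Deroin--Kleptsyn {\cite[Theorem 1.1 and Corollary 1.3]{DK}}]
Suppose that a codimension-one $C^1$-foliation of a closed manifold has no nonzero invariant transverse measure. Then it has finitely many minimal sets, and each of them contains a leafwise loop whose holonomy has derivative of absolute value different from $1$.
\end{thm*}

In~\cite{DK} the leaves are assumed to be smooth. This is no restriction for us: the atlas of Section~\ref{sec:factor}, taken with $h=\id$, is smooth along the leaves and $C^1$-compatible with the given one. The theorem applies to $\F$, because an invariant transverse measure would define a closed current which is positive on the exact form $d\beta$~\cite{Sul}. For the same reason, $\F$ has no compact leaf.

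\begin{lem}\label{lem:traps}
There are finitely many disjoint solid tori $N_i\subset M$, with smooth positively oriented coordinates $(x,y,z)\in S^1\times[-2,2]\times[-4,4]$, such that:
\begin{enumerate}
\item $Z$ is a positive multiple of $\partial_z$;
\item $T\F=\ker(dz-a\,dx-b\,dy)$, with $za<0$ wherever $|z|\geq1$;
\item every leaf meets the union $W$ of the open sets $\{|y|<1,\ 2<|z|<3\}\subset N_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct one solid torus for each minimal set $\Lambda$. The logarithm of the derivative of holonomy is a homomorphism on the first homology of a leaf, and that group is generated by simple closed curves. So $\Lambda$ contains a simple leafwise loop $\gamma$ whose holonomy has derivative in $(0,1)$.

Let $A$ be a thin open annulus around $\gamma$ in its leaf. Let $U$ be the open set obtained by flowing $A$ along $Z$ for times $|\tau|<\delta$. For small $\delta$, the time $\tau$ is a $C^1$ function on $U$, and the sets $U$ of different minimal sets are disjoint. The space of $Z$-segments in $U$ is a smooth open annulus. This gives a smooth submersion $(x,y):U\to S^1\times\R$ whose fibers are these segments. Choose the signs so that $x$ increases by $1$ along $\gamma$ and $(x,y,\tau)$ is positively oriented.

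Let $\phi_t$ be the local flow along the leaves with $\dot x=1$ and $\dot y=0$, and let $X$ be its generator. The flow is $C^1$, since it is a translation in foliation charts with leafwise coordinates $(x,y)$. On each fiber, $\phi_1$ is the holonomy of a loop homologous to $\gamma$. For a constant $c>0$, define near $A\cap\{|y|\leq3\}$ the $C^1$ function
\[
\widehat z=c\int_0^1\tau\circ\phi_t\,dt,\qquad\text{so that}\qquad X\widehat z=c\,(\tau\circ\phi_1-\tau).
\]
It vanishes on $A$ and satisfies $Z\widehat z>0$. Near $A$, the sign of $X\widehat z$ is opposite to that of $\widehat z$. For large $c$, these properties hold on a solid torus $\{|y|\leq3,\ |\widehat z|\leq5\}$ on which $(x,y,\widehat z)$ are $C^1$ coordinates. Let $z$ be a smooth function $C^1$-close to $\widehat z$. Since $a=Xz$, properties (1) and (2) follow.

As $\Lambda$ is minimal and is not a compact leaf, its intersection with an open transversal has no isolated point. So $\Lambda$ contains a point with $y=0$ and $0<|\widehat z|<1$. The backward orbit of this point under $\phi_t$ reaches $|\widehat z|=5/2$, and hence $\Lambda$ meets $W$. The closure of any leaf contains a minimal set and $W$ is open, which gives (3).
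\end{proof}

Next we connect every point to $W$. Put $Q=[-2,6]\times[-2,2]^2$. A \textbf{system of boxes} is a finite family of orientation-preserving $C^1$ embeddings $\varphi_1,\dots,\varphi_n:Q\to M$ such that
\begin{itemize}
\item the \emph{cubes} $P_j=\varphi_j\big((-1,1)^3\big)$ cover $M$;
\item the \emph{ends} $E_j=\varphi_j\big(Q\cap\{x\geq2\}\big)$ lie in $W$.
\end{itemize}
The boxes may overlap one another, and the $N_i$, in any way. A $C^1$-small perturbation of a system of boxes is again one.

There is a \emph{foliated} system, meaning one in which each $\varphi_j^*\nu$ is a positive multiple of $dz$. Indeed, by Lemma~\ref{lem:traps}, any point $p$ is joined to $W$ by an embedded arc in its leaf. Thicken the arc to a rectangle $[-2,6]\times[-2,2]$ in the leaf, with the origin at $p$ and the part $x\geq2$ inside $W$. Lift the rectangle along $Z$ to the nearby leaves, and reverse $y$ if the orientation requires it. Finitely many of the resulting cubes cover $M$.

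\subsection{Sweeping the Jacobian into $W$}

\begin{lem}[Sweeping]\label{lem:sweep}
Let $\U\subset\PZ$ be an open neighborhood of $\nu$. There are a convex open neighborhood $\V$ of $\nu$ and a smooth homotopy of maps $f_t:M\to M$, $0\leq t\leq1$, with $f_0=\id$, such that:
\begin{enumerate}
\item the Jacobian of $f_t$ is nonnegative for every $t$;
\item the Jacobian of $f_1$ vanishes on $M\setminus W$;
\item $f_t^*\alpha$ lies in $\U$ for every $\alpha\in\V$ and every $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with a foliated system of boxes. Choose $\rho>0$, and then $0<\eta<1/2$, such that
\begin{equation}\label{eq:open}
\begin{gathered}
\text{every closed $\rho$-ball lies in some $P_j$,}\\
\operatorname{dist}(E_j,M\setminus W)>\rho\quad\text{and}\quad\eta\,|\partial_x\varphi_j|<\rho/n\quad\text{for all }j.
\end{gathered}
\end{equation}

\emph{Step 1: one box.} Choose smooth functions as follows:
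\begin{itemize}
\item $m:\R\to\R$ vanishes on $(-\infty,0]$, has $0\leq m'\leq1$, and has $m'=1$ on $[\eta,\infty)$;
\item $\kappa:[-2,6]\to[0,1]$ is nonincreasing, equals $1$ on $[-2,2]$, and vanishes near $6$;
\item $r:[-2,2]^2\to[-3/2,6]$ equals $-3/2$ on $[-1,1]^2$ and equals $6$ near the boundary.
\end{itemize}
Define
\[
g_t(x,y,z)=\big(x-t\,\kappa(x)\,m(x-r(y,z)),\ y,\ z\big).
\]
This map is the identity near $\partial Q$, and its Jacobian is $1-t\kappa m'-t\kappa'm\geq0$. In particular it maps $Q$ to itself. Consider a point with $x<2$ where the Jacobian of $g_1$ is nonzero. There $m'<1$, so $x-r(y,z)<\eta$. Therefore $g_1$ moves this point by at most $\eta$. Moreover the point is not in $(-1,1)^3$, where $x-r>1/2$.

\emph{Step 2: composition.} Let $g_{j,t}=\varphi_j\circ g_t\circ\varphi_j^{-1}$, extended by the identity, and put
\[
f_t=g_{n,t}\circ\dots\circ g_{1,t}.
\]
Property (1) is clear. Suppose that the Jacobian of $f_1$ is nonzero at some $p\notin W$. Put $p_1=p$ and $p_{j+1}=g_{j,1}(p_j)$, so that the Jacobian of $g_{j,1}$ is nonzero at $p_j$. If $p_j$ is within $\rho$ of $p$, then $p_j\notin E_j$, and Step~1 gives
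\[
p_j\notin P_j,\qquad \operatorname{dist}(p_j,p_{j+1})<\rho/n .
\]
By induction, every $p_j$ is within $\rho$ of $p$, and $p_j\notin P_j$ for $1\leq j\leq n$. So no cube contains the closed $\rho$-ball around $p$, contrary to~\eqref{eq:open}. This proves (2).

\emph{Step 3: smoothness and plane fields.} Since $g_t^*dz=dz$, the form $f_t^*\nu$ is a positive multiple of $\nu$. So far $f_t$ is only $C^1$. Replace the $\varphi_j$ by smooth embeddings which are $C^1$-close to them. The conditions~\eqref{eq:open} are open, so (1) and (2) still hold. The maps $f_t$ become smooth and change by a $C^1$-small amount, uniformly in $t$. Thus all the forms $f_t^*\nu$ still lie in $\U$. Now fix this homotopy. Its derivatives are bounded, so (3) holds when $\V$ is a small ball around $\nu$.
\end{proof}

\subsection{A transport equation}

We now describe the perturbation that we will use twice. Work in smooth positively oriented coordinates, with a smooth form
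\[
\alpha=e\,(dz-a\,dx-b\,dy),\qquad e>0,
\]
and put $X=\partial_x+a\,\partial_z$. For any function $q$, direct calculation shows that $\alpha'=\alpha+eq\,dy$ satisfies
\begin{equation}\label{eq:affine}
\alpha'\wedge d\alpha'=e^2\,(F+Lq)\,dx\wedge dy\wedge dz,
\end{equation}
where
\[
F=a_y-b_x+ba_z-ab_z,\qquad Lq=Xq-a_zq .
\]
The point is that there is no quadratic term in $q$.

Let $\phi_t$ be the flow of $X$. It sends vertical segments to vertical segments, with derivative
\begin{equation}\label{eq:D}
D_t(p)=\exp\int_0^ta_z(\phi_\tau p)\,d\tau .
\end{equation}
Let $w\geq0$ be a smooth function with compact support, and suppose that this support stays in the interior of the coordinate domain under $\phi_t$ for $0\leq t\leq T$. Define $w_t\geq0$ by $w_t\,\partial_z=(\phi_t)_*(w\,\partial_z)$, extended by zero. In other words, $w_t(\phi_tp)=w(p)D_t(p)$. Since $[X,q\,\partial_z]=(Lq)\,\partial_z$, we have $Lw_t=-\partial_tw_t$. Hence
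\begin{align}
L\int_0^Tw_t\,dt&=w-w_T,\label{eq:T1}\\
L\int_0^T\Big(1-\frac tT\Big)w_t\,dt&=w-\frac1T\int_0^Tw_t\,dt.\label{eq:T2}
\end{align}
In the solid tori of Lemma~\ref{lem:traps}, the last term of~\eqref{eq:T2} tends to zero as $T\to\infty$. This requires no assumption on the closed orbits of $X$.

\begin{lem}\label{lem:denjoy}
Let $a$ range over a compact family of smooth functions on $N=S^1\times[-2,2]\times[-4,4]$, each satisfying $za<0$ on $\{|z|\geq1\}$. Let $w\geq0$ be smooth, with compact support in $\{|y|<2,\ 1<|z|<4\}$. Then the functions $w_t$, $t\geq0$, are defined and supported in a fixed compact subset of the interior of $N$. Moreover there is a constant $C$, independent of $a$, such that
\[
\int_0^\infty w_t\,dt\leq C\quad\text{on }N .
\]
\end{lem}

\begin{proof}
Along an orbit of $X$, the coordinate $y$ is constant, and $|z|$ decreases at a rate bounded below as long as $|z|\geq1$. This proves the first claim. It also shows that the time any orbit spends in $\supp w$ is uniformly bounded. So it is enough to bound $D_t(p)$ uniformly for $p\in\supp w$ and $t\geq0$.

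We use Denjoy's argument. Let $J$ be the vertical segment between $p$ and $\phi_1(p)$. These two points are distinct, so by compactness $|J|\geq\ell$ for a uniform $\ell>0$. For fixed $\tau\in[0,1)$, the segments $\phi_{\tau+j}(J)$, $j=0,1,2,\dots$, follow one another without overlap in a single vertical fiber, which has length $8$. Therefore $\int_0^\infty|\phi_\tau(J)|\,d\tau\leq8$. By~\eqref{eq:D}, the function $\log D_t$ varies by at most $8\max|a_{zz}|$ on $J$. The mean of $D_t$ on $J$ is $|\phi_t(J)|/|J|\leq8/\ell$. We conclude that
\[
D_t(p)\leq\frac8\ell\,\exp\big(8\max|a_{zz}|\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}

It is enough to treat positive contact structures. For negative ones, reverse the orientation of $M$, replace $\beta$ by $-\beta$, and intersect the two neighborhoods obtained.

Fix a smooth system of boxes which is $C^1$-close to a foliated one. Let $\U\subset\PZ$ be the set of plane fields which are positively transverse to $\partial_z$ in each box and which, written as $\ker(dz-a\,dx-b\,dy)$, satisfy
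\[
|a|<1/8\ \text{ in each box},\qquad za<0\ \text{ on }\{|z|\geq1\}\text{ in each }N_i .
\]
This is an open neighborhood of $\nu$. Let $\V$ and $f_t$ be given by Lemma~\ref{lem:sweep}.

Let $\alpha_0,\alpha_1\in\V$ be positive contact forms. All constants chosen from here on may depend on these two forms.

\medskip\noindent
\emph{Step 1: a path which is a confoliation outside $W$.} Concatenate the three paths
\[
f_t^*\alpha_0,\qquad f_1^*\big((1-t)\alpha_0+t\alpha_1\big),\qquad f_{1-t}^*\alpha_1\qquad(0\leq t\leq1).
\]
We get a path $\alpha_s$, $0\leq s\leq1$, from $\alpha_0$ to $\alpha_1$. It lies in $\U$ because $\V$ is convex. Recall that $f^*\alpha\wedge d(f^*\alpha)=f^*(\alpha\wedge d\alpha)$. On the first and last pieces this $3$-form is nonnegative everywhere, by Lemma~\ref{lem:sweep}(1). On the middle piece it vanishes outside $W$, by Lemma~\ref{lem:sweep}(2). Thus
\[
\alpha_s\wedge d\alpha_s\geq0\quad\text{on }M\setminus W\text{, for all }s .
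\]

\medskip\noindent
\emph{Step 2: a path which is contact outside $W$.} Take a smooth function $w\geq0$ on $Q$ which is positive on $[-1,1]^3$ and supported in $(-3/2,3/2)^3$. In the $j$th box write $\alpha_s=e\,(dz-a\,dx-b\,dy)$. As $|a|<1/8$, the flow of $X$ keeps $\supp w$ in the interior of $Q$ up to time $4$, and $w_4$ is supported in the end $E_j\subset W$. Put
\[
\gamma_{j,s}=e\Big(\int_0^4w_t\,dt\Big)dy,
\]
extended by zero to $M$. By~\eqref{eq:affine} and~\eqref{eq:T1},
\[
\alpha_s\wedge d\gamma_{j,s}+\gamma_{j,s}\wedge d\alpha_s=e^2\,(w-w_4)\,dx\wedge dy\wedge dz .
\]
This form is nonnegative on $M\setminus W$ and positive on $P_j\setminus W$. The cubes cover $M$, so its sum $\sigma_s$ over all $j$ is positive on the compact set $M\setminus W$. The forms $\alpha'_s=\alpha_s+\epsilon\sum_j\gamma_{j,s}$ satisfy
\[
\alpha_s'\wedge d\alpha_s'=\alpha_s\wedge d\alpha_s+\epsilon\sigma_s+O(\epsilon^2),
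\]
uniformly in $s$. For small $\epsilon>0$, they lie in $\U$ and are positive contact forms on $M\setminus W$. For small $\epsilon$ and $s\in\{0,1\}$, the segment from $\alpha_s$ to $\alpha'_s$ also consists of contact forms lying in $\U$. So it suffices to connect $\alpha_0'$ to $\alpha_1'$.

\medskip\noindent
\emph{Step 3: a path which is contact everywhere.} The solid tori $N_i$ are disjoint, and we make the following modification in all of them at once. Write $\alpha'_s=e\,(dz-a\,dx-b\,dy)$ in $N_i$, and let $F_s$ be the function $F$ of~\eqref{eq:affine}. Now let $w$ be as in Lemma~\ref{lem:denjoy}, with $w=1$ on $W\cap N_i$.

The function $F_s$ is positive outside $W$, and positive everywhere if $s\in\{0,1\}$. By compactness there are constants $K,\mu>0$ such that
\[
F_s+Kw\geq\mu\ \text{ for all }s,\qquad F_0\geq\mu,\qquad F_1\geq\mu .
\]
Let $C$ be the constant of Lemma~\ref{lem:denjoy} for the family $\alpha_s'$, and take $T>KC/\mu$. Put
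\[
q_s=\int_0^T\Big(1-\frac tT\Big)w_t\,dt,\qquad \alpha_{s,k}=\alpha'_s+k\,e\,q_s\,dy\qquad(0\leq k\leq K).
\]
The added term is supported in the interior of $N_i$, and we extend it by zero. By~\eqref{eq:T2},
\[
F_s+k\,Lq_s\ \geq\ F_s+kw-\frac{KC}{T}\ >\ F_s+kw-\mu .
\]
The right-hand side is nonnegative if $k=K$, and also if $s\in\{0,1\}$. For these parameters, \eqref{eq:affine} shows that $\alpha_{s,k}$ is a positive contact form on the $N_i$. Outside the $N_i$ it equals $\alpha_s'$, which is contact there. Since $dy(Z)=0$, we also have $\alpha_{s,k}(Z)=\alpha'_s(Z)>0$.

Let $(s,k)$ run along the three segments $(0,0)\to(0,K)\to(1,K)\to(1,0)$. This is a path of positive contact forms from $\alpha_0'$ to $\alpha_1'$, all positive on $Z$. \qed

\begin{rem}
Step~1 uses only the convexity of $\V$, and Steps~2 and~3 use only the compactness of the parameter space. Replacing $[0,1]$ by a ball therefore shows that every sphere of positive contact structures in $\V$ bounds a ball of positive contact structures in $\PZ$.
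\end{rem}

\section{Deformation of weak symplectic fillings}\label{sec:fill}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Let $(\lambda_s,\ker\alpha_s)$, $0\leq s\leq1$, be a path of pre-Liouville structures, possibly constant, and write $\omega_s=d\lambda_s$. Fix any collar $(-1,0]_r\times\partial V$ and pull $\alpha_s$ back to it. Along $r=0$ we have $dr\wedge\alpha_s\wedge\omega_s>0$. So for small $\delta>0$,
\begin{equation}\label{eq:collar}
dr\wedge\alpha_s\wedge\omega_s+(r+\delta)^2\,d\alpha_s\wedge\omega_s>0\quad\text{on }\{-\delta\leq r\leq0\}\text{, for all }s .
\end{equation}
Put $\psi(r)=\exp\big(\frac1\delta-\frac1{r+\delta}\big)$ for $r>-\delta$, and $\psi=0$ on the rest of $V$. This function is smooth, with $\psi(0)=1$, $\psi'\geq0$ and $\psi=(r+\delta)^2\psi'$. For $K\geq0$, define
\[
\lambda_{s,K}=\lambda_s+K\psi\,\alpha_s .
\]
Then
\begin{align*}
(d\lambda_{s,K})^2=\omega_s^2&+2K\psi'\big(dr\wedge\alpha_s\wedge\omega_s+(r+\delta)^2\,d\alpha_s\wedge\omega_s\big)\\
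&+2K^2\psi\psi'\,dr\wedge\alpha_s\wedge d\alpha_s ,
\end{align*}
which is positive by~\eqref{eq:collar}. On $\partial V$ we have $\alpha_s\wedge(\omega_s+K\,d\alpha_s)>0$. So $(\lambda_{s,K},\ker\alpha_s)$ is pre-Liouville for every $K\geq0$.

As $K\to\infty$, the forms $\alpha_s+\tau K^{-1}\lambda_s|_{\partial V}$ converge to $\alpha_s$ in $C^1$, uniformly in $s,\tau\in[0,1]$. For $\tau=1$ this form is $K^{-1}\lambda_{s,K}|_{\partial V}$. Hence, for a large value $K=K_0$, they are all contact forms and $d\lambda_{s,K_0}$ is positive on their kernels. So $\lambda_{s,K_0}$ is Liouville. Increasing first $K$ and then $\tau$ joins $(\lambda_s,\ker\alpha_s)$ to it through pre-Liouville structures. This proves existence.

For uniqueness, suppose that the two ends of the path are Liouville structures. For $s\in\{0,1\}$, the form $\lambda_{s,K}|_{\partial V}$ is then a positive multiple of $\alpha_s$, so $\lambda_{s,K}$ is Liouville for every $K\geq0$. Letting $(s,K)$ run along $(0,0)\to(0,K_0)\to(1,K_0)\to(1,0)$ gives a Liouville homotopy from $\lambda_0$ to $\lambda_1$.
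\end{proof}

\section{Liouville thickenings and proof of Theorem~\ref{thm:main}}

Call a pair $(\xi_-,\xi_+)$ of a negative and a positive contact structure on $M$ \textbf{dominated} if some exact form $d\beta$ is positive on both. Formula~\eqref{eq:pre} makes sense for any such pair. By Proposition~\ref{prop:fill}, it determines a homotopy class $\mathcal L(\xi_-,\xi_+)$ of Liouville structures on $[-1,1]\times M$.

\begin{lem}\label{lem:class}
The class $\mathcal L(\xi_-,\xi_+)$ is independent of $\beta$, $\widetilde\alpha$ and the small number $\epsilon$. It is constant along any path of pairs dominated by a fixed form $d\beta$. If $f$ is an orientation-preserving diffeomorphism of $M$, then
\[
(\id\times f)_*\mathcal L(\xi_-,\xi_+)=\mathcal L(f_*\xi_-,f_*\xi_+).
\]
\end{lem}

\begin{proof}
Decreasing $\epsilon$ gives a path of pre-Liouville structures. So does a path of data $(\beta,\widetilde\alpha,\xi_-,\xi_+)$, with one sufficiently small $\epsilon$. By Proposition~\ref{prop:fill}, neither changes the class.

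Given two choices $(\beta,\widetilde\alpha)$ and $(\beta',\widetilde\alpha')$ for the same pair, deform both $\widetilde\alpha$ and $\widetilde\alpha'$ linearly to a contact form for $\xi_+$. Then deform $\beta$ linearly to $\beta'$. The inequalities $\widetilde\alpha\wedge d\beta>0$ and $d\beta|_{\xi_\pm}>0$ hold throughout. For the last claim, push all the data forward by $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Choose $\beta$ with $d\beta|_{T\F}>0$ and a positive volume form $\mathrm{vol}$, and define $Z$ by $\iota_Z\mathrm{vol}=d\beta$. Since $\alpha\wedge d\beta=\alpha(Z)\,\mathrm{vol}$, the space $\PZ$ consists exactly of the plane fields on which $d\beta$ is positive. Let $\V$ be the neighborhood given by Theorem~\ref{thm:uniq}. Any two pairs $(\xi_-,\xi_+)$ in $\V$ are joined by a path of pairs dominated by $d\beta$. By Lemma~\ref{lem:class}, all the Liouville thickenings built from them are homotopic, whatever the other choices in Construction~\ref{constr}.

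(2) Let $\V_0$ and $\V_1$ be open neighborhoods of $T\F_0$ and $T\F_1$ as in (1). By Theorem~\ref{thm:smooth}, $h$ is isotopic to a smooth diffeomorphism $\widetilde h$ with $\widetilde h_*T\F_0\in\V_1$. Like $h$, it preserves the orientation of $M$. The set $\V_0\cap\widetilde h^*\V_1$ is a neighborhood of $T\F_0$, so it contains a negative contact structure $\xi_-$ and a positive one $\xi_+$~\cite{Bow,KR}. By (1) and Lemma~\ref{lem:class},
\[
(\id\times\widetilde h)_*[\lambda_{\F_0}]=(\id\times\widetilde h)_*\mathcal L(\xi_-,\xi_+)=\mathcal L(\widetilde h_*\xi_-,\widetilde h_*\xi_+)=[\lambda_{\F_1}].\qedhere
\]
\end{proof}

\end{document}
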